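\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathscr{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title{On meromorphic functions which take \\ quasi-every value finitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compact set is known to be removable for meromorphic functions of finite spherical area precisely when it is negligible for extremal distance. We show that no bound on the area is needed: it is enough that every value outside a set of logarithmic capacity zero is taken finitely often. The analogous removability statement holds for quasiregular maps into closed manifolds of any dimension. We then show that the planar result is optimal, both for the size of the exceptional set and for the distribution of the valence. In particular, ``quasi-every'' cannot be replaced by ``almost every''.
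\end{abstract}

\section{Introduction}

Let $E$ be a compact subset of a domain $\Omega \subset \mathbb{C}$ and let $F$ be a meromorphic function on $\Omega \setminus E$. For an open set $U \subset \Omega$, let $n_U(w)$ be the number of solutions of $F(z) = w$ in $U \setminus E$, counted with multiplicity. We call $n_F := n_\Omega$ the {\em valence} of $F$. Its integral against the spherical area element is the area of the image:
\begin{equation}
\label{eq:area}
\int_{\sph} n_F \, dA = \int_{\Omega \setminus E} \frac{4|F'(z)|^2}{(1+|F(z)|^2)^2} \, |dz|^2.
\end{equation}
The set $E$ is {\em NED} (negligible for extremal distance) if discarding the curves that meet $E$ does not change the extremal distance between opposite sides of any rectangle. Ahlfors and Beurling \cite{AB} identified these sets as the removable sets for holomorphic functions with finite Dirichlet integral. Ivrii \cite[Theorem 1.2]{Iv} proved that they are also the removable sets for meromorphic functions for which (\ref{eq:area}) is finite. In this paper, we ask how far the assumption $n_F \in L^1$ can be relaxed.

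\subsection{Removable sets}

A set is {\em polar} if it has outer logarithmic capacity zero, and a property holds for {\em quasi-every} $w$ if it holds outside a polar set.

\begin{theorem}
\label{main-thm}
A compact set $E \subset \Omega$ is NED if and only if every meromorphic function $F$ on $\Omega \setminus E$ with the following property extends meromorphically to $\Omega$\,:
\begin{equation}
\label{eq:hypothesis}
\text{for quasi-every } w \in \sph, \text{ either } n_F(w) < \infty \text{ or } n_F \text{ is integrable near } w.
\end{equation}
\end{theorem}

If the second alternative holds at every point, we recover Ivrii's theorem. The first alternative involves no quantitative bound at all. For instance, a function which takes each value finitely many times extends across any NED set.

Theorem \ref{main-thm} comes from a statement of Picard type which is local in both the source and the target. Recall that $w$ is a {\em cluster value} of $F$ at $p$ if $F(z_i) \to w$ for some sequence $z_i \to p$.

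\begin{theorem}
\label{local-thm}
Let $E$ be NED. Suppose that $F$ does not extend meromorphically to any neighbourhood of the point $p \in E$, and let $w$ be a cluster value of $F$ at $p$. For any open neighbourhoods $U \subset \Omega$ of $p$ and $D$ of $w$,
\begin{enumerate}
\item[{\em (i)}] $\int_D n_U \, dA = \infty$,
\item[{\em (ii)}] the set of values in $D$ which $F$ takes infinitely often in $U$ is not polar.
\end{enumerate}
\end{theorem}

Functions of finite spherical area and functions of {\em bounded} valence have a long history in the classification theory of Riemann surfaces. J\"arvi \cite{J} showed that on ends of surfaces of the class $O_{A^\circ D}$, the two classes agree (apart from constants) and consist of functions continuous at the ideal boundary; see also Matsumoto \cite{M}. Part (i) is close in spirit to these results. More recently, Ikonen \cite{Ik} extended Ivrii's theorem to finite energy quasiregular maps and curves, using the fact that NED sets are removable for Sobolev functions. We rely on the same fact. The removability theorems just mentioned all start from a bound on the area or on the valence. To our knowledge, part (ii), which does without one, is new, as is the example below.

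\subsection{Sharpness}

It is tempting to guess that it suffices for $n_F$ to be finite almost everywhere. This is false in the strongest sense that Theorem \ref{main-thm} allows. Let $h:(0,1) \to (0,\infty)$ be a non-decreasing gauge function, with Hausdorff measure $\mathcal H^h$, and let $\psi : [1,\infty) \to (0,\infty)$ be non-increasing. Consider the conditions
\begin{equation}
\label{eq:small-valence}
\mathcal H^h \bigl ( \{n_F = \infty\} \bigr ) = 0, \qquad \area \bigl ( \{ n_F > t \} \bigr ) \le \psi(t) \quad \text{for all } t \ge 1,
\end{equation}
where $\area$ denotes spherical area.

\begin{theorem}
\label{example-thm}
Suppose that
$$
\liminf_{r \to 0} \, h(r) \log (1/r) = 0 \qquad \text{and} \qquad \int_1^\infty \psi(t) \, dt = \infty.
$$
Then there exist a compact NED set $E \subset \mathbb{R}$ and a bounded, locally univalent holomorphic function $F$ on $\sph \setminus E$ which satisfies (\ref{eq:small-valence}).
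\end{theorem}

By Liouville's theorem, such a function cannot be extended across $E$. Taking $h(r) = \log^{-2}(1/r)$ and $\psi(t) = 1/t$, we get a non-extendable function whose valence lies in weak $L^1$ and is finite outside a set of Hausdorff dimension zero.

On the other hand, if $\liminf h(r)\log(1/r) > 0$, then $\mathcal H^h$-null sets are polar, while if $\psi$ is integrable, then (\ref{eq:small-valence}) makes $n_F$ integrable. The two theorems therefore give a complete answer in these scales:

\begin{corollary}
Every compact NED set is removable for meromorphic functions satisfying (\ref{eq:small-valence}) if and only if
$$
\liminf_{r \to 0} \, h(r) \log (1/r) > 0 \qquad \text{or} \qquad \int_1^\infty \psi(t) \, dt < \infty.
$$
\end{corollary}

\subsection{Higher dimensions}

The main step of the proof is a real-variable argument. It also removes the energy assumption from Ikonen's theorem for mappings \cite[Theorem 1.10]{Ik} when the target is closed.

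\begin{theorem}
\label{qr-thm}
Let $E$ be a compact NED subset of a domain $\Omega \subset \mathbb{R}^d$, $d \ge 2$, and let $f$ be a quasiregular map from $\Omega \setminus E$ to a closed, connected, oriented Riemannian $d$-manifold $N$. Suppose that for every $y \in N$ outside a set of $d$-capacity zero, the valence of $f$ is either finite at $y$ or integrable near $y$. Then $f$ extends to a quasiregular map on $\Omega$.
\end{theorem}

For $d \ge 3$, we prove neither a converse nor an analogue of Theorem \ref{example-thm}.

\section{Preliminaries}

\subsection{NED sets and polar sets}

We use the following facts about a compact set $E \subset \mathbb{C}$. The first two are from \cite{AB} and the third is due to Vodop'yanov and Gol'dshtein \cite{VG}.

\begin{enumerate}
\item[(N1)] If $E$ is NED, then it is totally disconnected, it has zero area, and its compact subsets are NED.
\item[(N2)] $E$ is NED if and only if every holomorphic function on $\sph \setminus E$ with finite Dirichlet integral is constant. In this case, for any open set $U \supset E$, holomorphic functions on $U \setminus E$ with finite Dirichlet integral extend holomorphically to $U$.
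\item[(N3)] If $E$ is NED and $U \supset E$ is open, then $W^{1,2}(U \setminus E) = W^{1,2}(U)$.
\end{enumerate}

A set $R \subset \mathbb{C}$ is polar if and only if there are functions $0 \le v_i \le 1$ which tend to $0$ in $W^{1,2}(\mathbb{C})$, each of which is equal to $1$ on an open set containing $R$; see \cite[Chapter 2]{HKM}. Polar sets have zero area.

\subsection{Notation}

Until the end of Section \ref{sec:continuity}, $E$ is a non-empty compact NED set and $F$ is a non-constant meromorphic function on the domain $\Omega \setminus E$. The functions $n_U$ are lower semicontinuous. Integrals over planar sets are taken with respect to Lebesgue measure.

We call an open set $U \Subset \Omega$ {\em admissible} if $U$ meets $E$ but $\partial U$ does not. In this case, $E \cap U$ is compact, and we put
$$
U_s = \{ z : \dist(z, E \cap U) < s \}.
$$
By (N1), every point of $E$ has arbitrarily small admissible neighbourhoods. An open disk $D \subset \mathbb{C}$ is {\em adapted} to $U$ if $D \cap F(\partial U) = \emptyset$.

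\begin{lemma}
\label{shrinking}
Let $U$ be admissible. For small $s > 0$, the set $U_s \Subset U$ is admissible and
$$
n_U = n_{U_s} + c_s,
$$
where $c_s$ is a bounded function which is locally constant outside $F(\partial U) \cup F(\partial U_s)$. A given value $w$ belongs to $F(\partial U_s)$ for at most countably many such $s$.
\end{lemma}

\begin{proof}
The function $c_s$ counts preimages in $U \setminus U_s$, whose closure is a compact subset of $\Omega \setminus E$. Its properties follow from the argument principle. The last claim holds since the sets $\partial U_s$ are disjoint and $F^{-1}(w)$ is countable.
\end{proof}

\subsection{A Jacobian identity}

\begin{lemma}
\label{jacobian}
Let $D$ be a disk adapted to an admissible set $U$, and put $V = D \cap F(U \setminus E)$. Suppose that $\xi$ is a bounded real Borel function which vanishes outside a compact subset of $D$, with
$$
\xi \in W^{1,2}_{\loc}(V), \qquad \int_V \bigl (\xi^2 + |\nabla \xi|^2 \bigr ) \, n_U < \infty.
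$$
Then $\xi \circ F \in W^{1,2}_0(U)$ and
\begin{equation}
\label{eq:jacobian}
\int_V n_U \, \nabla (\xi^2) = 0.
\end{equation}
\end{lemma}

Note that no regularity of $\xi$ is required at the values which $F$ omits in $U$.

\begin{proof}
Near each point of $U \setminus E$, the map $F$ takes its values either in $V$ or outside $\supp \xi$. Hence the bounded function $\xi \circ F$ is locally in $W^{1,2}$ on $U \setminus E$, away from the critical points of $F$. By change of variables, its Dirichlet integral is $\int_V |\nabla \xi|^2 n_U < \infty$. Isolated points are removable for $W^{1,2}$, so $\xi \circ F \in W^{1,2}(U \setminus E) = W^{1,2}(U)$ by (N3). It vanishes near $\partial U$ because $D$ is adapted.

Write $w = x+iy$. The same reasoning applies to the function $y\xi$. The Jacobian $J$ of two functions in $W^{1,2}_0(U)$ has integral zero, and $E$ has zero area, so
$$
0 = \int_{U \setminus E} J \bigl ( \xi \circ F, \, (y \xi) \circ F \bigr ) = \int_V n_U \, J(\xi, y\xi) = \int_V n_U \, \xi \, \xi_x.
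$$
Using $x\xi$ in place of $y\xi$ gives the other component of (\ref{eq:jacobian}).
\end{proof}

We will linearize identities which are quadratic in a test function $\chi$ by {\em polarization}\/: replace $\chi$ by $\chi_0 + s\chi$, where $\chi_0$ is a test function equal to $1$ near $\supp \chi$, and differentiate at $s = 0$.

\begin{lemma}
\label{integrable-case}
If $D$ is adapted to $U$ and $n_U$ is integrable on $D$, then $n_U$ is bounded on $D$.
\end{lemma}

\begin{proof}
By (\ref{eq:jacobian}) and polarization, $\int_D n_U \nabla \chi = 0$ for all $\chi \in C_c^\infty(D)$. Thus $n_U$ is a.e.~equal to a constant. By lower semicontinuity, it never exceeds this constant.
\end{proof}

\section{Finite valence}

In this section, we prove that a qualitative assumption on the valence improves itself to a bound:

\begin{lemma}
\label{finite-case}
Let $D$ be a disk adapted to an admissible set $U$. If the set $R = \{ w \in D : n_U(w) = \infty \}$ is polar, then $n_U$ is bounded on $D$.
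\end{lemma}

The idea is to show that the level sets $Q_j = \{ w \in D : n_U(w) = j \}$, $j = 0, 1, 2, \dots$, have no boundary in the Sobolev sense. If they had, Baire's theorem would give a piece of this boundary which $F$ omits near $E$, and Lemma \ref{jacobian} would allow us to use test functions that jump across it.

We will use the following observation. If $Q$ is measurable and both $\phi$ and $\one_Q \phi$ belong to $W^{1,2}_{\loc}$ on some open set, then on that set
\begin{equation}
\label{eq:locality}
\nabla (\one_Q \phi) = \one_Q \nabla \phi \qquad \text{a.e.}
\end{equation}
Indeed, the gradient of a Sobolev function vanishes a.e.~on its zero set, and we can apply this to $\one_Q \phi$ and $\phi - \one_Q \phi$.

\begin{proof}[Proof of Lemma \ref{finite-case}]
Fix a Borel function $\phi \in W^{1,2}(D)$ with $0 \le \phi \le 1$ which vanishes on an open set containing $R$. We claim that
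\begin{equation}
\label{eq:claim}
\one_{Q_j} \phi \in W^{1,2}_{\loc}(D) \qquad \text{for all } j \ge 0.
\end{equation}
Let $K$ be the set of points of $D$ which have no neighbourhood on which all the functions $\one_{Q_j} \phi$ are of class $W^{1,2}$. It is relatively closed in $D$ and disjoint from $R$. Suppose that $K$ is not empty.

\paragraph{An omitted piece of $K$.} A point of $K$ has finitely many preimages in $U \setminus E$, so it lies outside $F(U_{1/k} \setminus E)$ for all large $k$. The relatively closed sets $K \setminus F(U_{1/k} \setminus E)$ thus cover the locally compact space $K$. By Baire's theorem, there are a large integer $k$ and a disk $D' \subset D$, centered at a point $w_0 \in K$, such that
$$
K \cap D' \cap F(U_{1/k} \setminus E) = \emptyset.
$$
Put $U' = U_{1/(k+1)}$. The compact set $F(\partial U')$ does not contain $w_0$. After shrinking $D'$, we may therefore assume that $D'$ is adapted to $U'$. By Lemma \ref{shrinking}, $n_U = n_{U'} + c$ on $D'$, for some integer $c \ge 0$. Moreover,
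\begin{equation}
\label{eq:omitted}
V' := D' \cap F(U' \setminus E) \, \subset \, D' \setminus K.
\end{equation}

\paragraph{Testing the identity.} Fix $j > c$ and let $Q = Q_j \cap D'$. On $Q$, the function $n_{U'}$ is equal to the positive constant $j - c$. In particular, $Q \subset V'$. For $\chi \in C_c^\infty(D')$, consider
$$
\xi = \chi \phi \one_Q.
$$
By (\ref{eq:omitted}) and the definition of $K$, we have $\xi \in W^{1,2}_{\loc}(V')$. By (\ref{eq:locality}),
$$
\int_{V'} \bigl (\xi^2 + |\nabla \xi|^2 \bigr ) \, n_{U'} = (j-c) \int_Q \bigl ( \chi^2\phi^2 + |\nabla (\chi\phi)|^2 \bigr ) < \infty.
$$
Lemma \ref{jacobian}, applied to $U'$ and $D'$, gives $\int_Q \nabla (\chi^2 \phi^2) = 0$. After polarization, this becomes
$$
\int_{D'} \one_Q \phi^2 \, \nabla \chi = - \int_{D'} \chi \, \one_Q \nabla (\phi^2), \qquad \chi \in C_c^\infty(D').
$$
In other words, $\one_Q \phi^2$ belongs to $W^{1,2}$ on the {\em whole} disk $D'$, with gradient $\one_Q \nabla(\phi^2)$. The functions $(\one_Q \phi^2 + \varepsilon)^{1/2}$ have gradients bounded by $|\nabla \phi|$ and converge uniformly to $\one_Q \phi$ as $\varepsilon \to 0$. Hence $\one_{Q_j} \phi \in W^{1,2}(D')$.

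For $j < c$, the set $Q_j \cap D'$ is empty. For $j = c$, we write
$$
\one_{Q_c} \phi = \phi - \sum_{j > c} \one_{Q_j} \phi \qquad \text{on } D',
$$
where the series converges in $W^{1,2}(D')$ by (\ref{eq:locality}). Thus all the functions $\one_{Q_j} \phi$ lie in $W^{1,2}(D')$. This contradicts $w_0 \in K$ and proves (\ref{eq:claim}).

\paragraph{Conclusion.} Since $R$ is polar, we may apply (\ref{eq:claim}) to a sequence $\phi_i = 1 - v_i$ which tends to $1$ in $W^{1,2}(D)$. Then $\one_{Q_j} \phi_i \to \one_{Q_j}$ in $L^2(D)$, while the gradients $\one_{Q_j} \nabla \phi_i$ tend to $0$ in $L^2(D)$. Each $\one_{Q_j}$ is therefore a.e.~constant. As $R$ has zero area, some $Q_j$ has full measure in $D$, and $n_U \le j$ on $D$ by lower semicontinuity.
\end{proof}

\section{Continuity}
\label{sec:continuity}

To pass from a bound on the valence over one disk to removability, we use Wente's lemma \cite{W}, \cite[Section 3.1]{H}: if $\Delta u$ is a finite sum of Jacobians of pairs of $W^{1,2}$ functions, then $u$ is continuous. Arguments of this type are standard in the regularity theory of harmonic maps \cite{H}; for $J$-holomorphic curves, compare \cite{L}.

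\begin{lemma}
\label{continuity}
Let $D$ be a disk adapted to an admissible set $U$, and suppose that $n_U$ is integrable on $D$. If $F$ has a cluster value $w \in D$ at a point $p \in E \cap U$, then $F$ extends holomorphically to a neighbourhood of $p$.
\end{lemma}

\begin{proof}
Choose $\xi, \chi \in C_c^\infty(D)$ with $\xi(w) = 1$ and $\chi = 1$ near $\supp \xi$. By Lemma \ref{jacobian}, the functions
$$
u = \xi \circ F, \quad a_1 = \xi_x \circ F, \quad b_1 = (\chi y) \circ F, \quad a_2 = \xi_y \circ F, \quad b_2 = (\chi x) \circ F
$$
belong to $W^{1,2}(U)$. Pulling back by a holomorphic map commutes with the Hodge star on $1$-forms, so
$$
*du = F^*(\xi_x \, dy - \xi_y \, dx) = a_1 \, db_1 - a_2 \, db_2
$$
on $U \setminus E$, and hence a.e.~on $U$. Taking the exterior derivative gives $\Delta u = J(a_1,b_1) - J(a_2,b_2)$ in the sense of distributions on $U$. By Wente's lemma, $u$ extends continuously from $U \setminus E$ to $U$.

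As $w$ is a cluster value, $u(p) = 1$. Hence $u > 0$ on some admissible neighbourhood $U' \subset U$ of $p$, which forces $F(U' \setminus E) \subset D$. Consequently, $F$ is holomorphic on $U' \setminus E$ with $\int_{U' \setminus E} |F'|^2 \le \int_D n_U < \infty$, and (N2) provides the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local-thm}]
Replacing $F$ by $1/F$ if necessary, we may assume that $w \ne \infty$. If (i) or (ii) fails, it still fails after we shrink $U$ and $D$. By Lemma \ref{shrinking}, we can arrange that $U$ is admissible and $D$ is a disk adapted to $U$. If (ii) fails, then so does (i), by Lemma \ref{finite-case}. If (i) fails, then $F$ extends to a neighbourhood of $p$ by Lemma \ref{continuity}, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $E$ be NED and let $F$ be a non-constant function satisfying (\ref{eq:hypothesis}). Fix an admissible set $U \supset E$. Suppose that $n_F$ is integrable near $w \in \mathbb{C}$. Choose a small $s$ with $w \notin F(\partial U_s)$. Lemma \ref{integrable-case} shows that $n_{U_s}(w) < \infty$, and so $n_U(w) < \infty$ by Lemma \ref{shrinking}. Therefore, $n_U$ is finite quasi-everywhere.

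Since $F$ has a cluster value at every $p \in E$, Theorem \ref{local-thm}(ii) shows that $F$ extends to a neighbourhood of every such point. The local extensions agree because $E$ is nowhere dense.

Conversely, functions of finite spherical area satisfy (\ref{eq:hypothesis}). If all of these extend, then $E$ is NED by the elementary half of Ivrii's theorem \cite[Lemma 1.3]{Iv}.
\end{proof}

\section{A surface made of thin strips}
\label{sec:construction}

We now turn to Theorem \ref{example-thm}. We build a simply connected Riemann surface $Y$ spread over $\{0 < x < 1\}$ by repeatedly attaching thin strips along its boundary. The domain $\sph \setminus E$ will be the double of $Y$ across the lines $x = 0$ and $x = 1$. The strips are attached within a set of tiny length but substantial capacity. The same contrast between length and capacity underlies the linear NED sets of positive length in \cite{AB}.

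We replace $\psi(t)$ by $\min(\psi(t)/20, \, 1/t)$, so that it suffices to obtain the bound $20\psi(t)$ in (\ref{eq:small-valence}). By Cauchy condensation, the new function satisfies $\sum 2^j \psi(2^j) = \infty$. The numbers $a_j = \psi(2^j) - \psi(2^{j+1}) \ge 0$, $j \ge 1$, then satisfy
\begin{equation}
\label{eq:aj}
\sum_{i \ge j} a_i = \psi(2^j), \qquad 2^j a_j \le 1, \qquad \sum_{j} 2^j a_j \ge \frac{1}{2} \sum_j 2^j \psi(2^j) = \infty.
\end{equation}

\paragraph{Sheets.} A {\em strip} of width $\delta$ is a set of the form
$$
\{ x+iy : 0 < x < 1, \ b(x) < y < b(x) + \delta \},
$$
where $b$ is a continuous piecewise linear function on $[0,1]$ with $|b'| \le 1$. A {\em sheet} is a copy of a strip. It has a top and a bottom {\em side}, which we identify with functions of $x$, and two vertical {\em ends}.

We construct surfaces $Y_0 \subset Y_1 \subset \dots$, each made of finitely many sheets. The surface $Y_0$ is the unit square. A sheet added at step $k$ is glued to exactly one sheet of $Y_{k-1}$ along a single open arc, called a {\em gate}, which lies in the top side of one sheet and the bottom side of the other. The gates on a given side will be disjoint, and the rest of the side is called {\em free}. Since the sheets are glued in the pattern of a tree, $Y_k$ is simply connected. The natural projection $\Pi$ to the plane is a local homeomorphism, which gives $Y_k$ its conformal structure.

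Suppose that $Y_{k-1}$ has been constructed. Let $m$ be the total number of sides of its sheets, which we call the sides of $Y_{k-1}$. Step $k$ uses a parameter $\varepsilon_k > 0$ that depends only on $k$ and $Y_{k-1}$ and is specified in Section \ref{sec:energy}. We often drop the index $k$ from the other quantities.

\paragraph{Cells.} Let $M = \lceil \varepsilon_k^{-1} \log(1/r) \rceil$. As $r \to 0$ along a suitable sequence, $M \to \infty$, $Mr \to 0$ and $M h(r) \to 0$. We can thus choose $r$ so that
\begin{equation}
\label{eq:parameters}
\frac{\log(1/r)}{M} \le \varepsilon_k, \qquad mMh(r) \le 2^{-k}, \qquad r \le \min \Bigl ( \frac{1}{10M}, \, 2^{-k} \Bigr ),
\end{equation}
with $M$ as large as we like. We take $M$ so large that every sheet of $Y_{k-1}$ has width at least $1/M$, and that $[0,1]$ can be partitioned into intervals of length between $1/(2M)$ and $1/M$, called {\em cells}, with two properties. Over each open cell,
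\begin{itemize}
\item every side of $Y_{k-1}$ is either free or contained in a gate,
\item any two sides of $Y_{k-1}$ are either identical or nowhere equal, as functions.
\end{itemize}
Both properties only require the partition to contain a certain finite set of points.

Let $\alpha_I$ be the closed interval of length $r$ in the middle of the cell $I$, and put
$$
A = \bigcup_I \alpha_I, \qquad \theta(x) = \min \bigl (1, \, \dist(x,A)/r \bigr ).
$$
Let $A^* = A^*_k$ be the set of $x \in [0,1]$ at distance less than $r$ from $A$ or from an endpoint of a cell. By compactness, there is $\gamma > 0$ such that for any two sides $b, \tilde b$ of $Y_{k-1}$,
\begin{equation}
\label{eq:separation}
x \in [0,1] \setminus A^* \quad \Longrightarrow \quad b(x) = \tilde b(x) \quad \text{or} \quad |b(x) - \tilde b(x)| \ge \gamma.
\end{equation}

\paragraph{Widths.} Put
$$
\delta_j = a_j/m, \qquad N_j = \lfloor 2^j/(4mM) \rfloor.
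$$
By (\ref{eq:aj}), $N_j \delta_j \le 1$ and $\sum N_j \delta_j = \infty$, while $\sum \delta_j < \infty$. We can therefore pick a finite set $\mathcal J$ of indices with $N_j \delta_j > 0$, larger than all the indices used in earlier steps, such that
$$
\Sigma := \sum_{j \in \mathcal J} N_j \delta_j \in [1,2]
$$
and such that $\tau = \tau_k := 2 \sum_{j \in \mathcal J} \delta_j$ satisfies
\begin{equation}
\label{eq:tau}
\tau_k \le 2^{-k} r, \qquad \tau_k < \gamma/2, \qquad \tau_k \le \tau_{k-1}/2,
\end{equation}
where $\tau_0 = 1$. Choose numbers $t_j$, $j \in \mathcal J$, so that the closed intervals $[t_j, t_j + \delta_j]$ are disjoint and contained in $(0,\tau)$.

\paragraph{Assembly.} For each top side $b$ of $Y_{k-1}$ and each cell $I$ over which it is free, we do the following. Divide $\alpha_I$ into $\sum_{j \in \mathcal J} N_j$ subintervals, of which $N_j$ have index $j$ and length $r\delta_j/\Sigma$. Over the interior of each subinterval of index $j$, glue to the side $b$ a new copy of the strip
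$$
\{ x+iy : 0 < x < 1, \ b(x) + t_j\theta(x) < y < b(x) + t_j \theta(x) + \delta_j \}.
$$
This is possible since $\theta = 0$ on $\alpha_I$. We treat the bottom sides symmetrically, using the strips $b - t_j\theta - \delta_j < y < b - t_j \theta$. The result is $Y_k$.

By (\ref{eq:tau}), step $k$ increases slopes by at most $2^{-k}$, so they stay below $1$. Each new strip lies within vertical distance $\tau_k$ of a side of $Y_{k-1}$. Hence $\Pi$ is bounded on the simply connected surface $Y = \bigcup Y_k$. As there are at most $2M$ cells, and each index is used in at most one step, we have:
\begin{equation}
\label{eq:count}
\begin{aligned}
&\text{$Y$ has at most $2^{j-1}$ sheets of index $j$,} \\
&\text{and their projections cover a set of area at most $a_j$.}
\end{aligned}
\end{equation}

\section{An energy estimate}
\label{sec:energy}

Write $\en(u,S) = \int_S |\nabla u|^2$. Let $H(Y_k)$ be the space of real harmonic functions on $Y_k$ with finite Dirichlet integral and zero trace on the ends of all sheets, and define $H(Y)$ in the same way. Our goal is to arrange that $H(Y) = \{0\}$. Let
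$$
T_{k-1}(u) = \sum \int u^2 \, dx,
$$
where the sum is over the sides of $Y_{k-1}$ and the integrals are over the parts which are free in $Y_{k-1}$.

\begin{lemma}
\label{trace}
There is an absolute constant $C_0$ such that
$$
T_{k-1}(u) \le C_0 \, \varepsilon_k \, \en(u, Y_k), \qquad u \in H(Y_k).
$$
\end{lemma}

\begin{proof}
We straighten each sheet to a rectangle $(0,1) \times (0,\delta)$ by a vertical shear, which changes Dirichlet integrals by a factor of at most $3$. Denote averages by subscripts. If $P$ is a square with a side $I$ and $\sigma \subset I$ is an interval, then
\begin{equation}
\label{eq:square}
\frac{1}{|I|} \int_I |u - u_P|^2 \lesssim \en(u,P), \qquad |u_\sigma - u_P|^2 \lesssim \log \frac{e|I|}{|\sigma|} \cdot \en(u,P).
\end{equation}
The first estimate is the trace inequality. The second follows by extending $u - u_P$ to the plane, since the difference between normalized length on $\sigma$ and normalized area on $P$ has logarithmic energy $\log(|I|/|\sigma|) + O(1)$.

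Let $L$ be a sheet of width $\delta$ added at step $k$, and let $\sigma$ be its gate. As $u$ vanishes on the left end of $L$, the Cauchy--Schwarz inequality shows that the square of its average over any vertical cross-section is $\lesssim \en(u,L)/\delta$. The same bound then holds for $u_P^2$, where $P \subset L$ is any square of side $\delta$. We have $|\sigma| = r\delta/\Sigma \le \delta \le r$, so we can choose $P$ with $\sigma$ in one of its sides. By (\ref{eq:square}),
$$
u_\sigma^2 \, \lesssim \, \Bigl ( \frac{1}{\delta} + \log \frac{2e}{r} \Bigr ) \en(u,L) \, \lesssim \, \frac{\en(u,L)}{\delta}.
$$

Now fix a side of $Y_{k-1}$ and a cell $I$ over which it is free. The gates of the new sheets $L$ attached there fill up $\alpha_I$. By Jensen's inequality,
$$
u_{\alpha_I}^2 \, \le \, \sum_L \frac{|\sigma|}{r} \, u_\sigma^2 \, = \, \sum_L \frac{\delta}{\Sigma} \, u_\sigma^2 \, \lesssim \, \sum_L \en(u,L).
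$$
Let $P_I$ be the square in the old sheet which has $I$ as a side. Applying (\ref{eq:square}) to $\alpha_I \subset I$, we get
$$
\int_I u^2 \, dx \, \lesssim \, \frac{1}{M} \Bigl ( \log(1/r) \cdot \en(u,P_I) + \sum_L \en(u,L) \Bigr ).
$$
Sum over all sides and cells. Each new sheet is counted once, and each point of $Y_{k-1}$ lies in at most two of the open squares $P_I$. The lemma now follows from (\ref{eq:parameters}).
\end{proof}

Fix a closed disk $B \subset Y_0$.

\begin{lemma}
\label{compactness}
There is $\eta_k > 0$, depending only on $k$ and $Y_{k-1}$, such that every $u \in H(Y_{k-1})$ with $\en(u,Y_{k-1}) \le 1$ and $T_{k-1}(u) \le \eta_k$ satisfies $\max_B |u| \le 1/k$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $T_{k-1} \to 0$. Since they vanish on the ends, they are bounded in $W^{1,2}$ on each of the finitely many sheets. A subsequence converges weakly in $W^{1,2}$, and locally uniformly, to some $u \in H(Y_{k-1})$ with $\max_B |u| \ge 1/k$ and $T_{k-1}(u) = 0$. The boundary of $Y_{k-1}$ consists of finitely many segments, on each of which $u$ has zero trace, together with their endpoints. Points have zero capacity, so $u \in W^{1,2}_0(Y_{k-1})$. Being harmonic, $u$ vanishes identically, which is a contradiction.
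\end{proof}

We complete the construction by setting $\varepsilon_k = \eta_k/C_0$. If $u \in H(Y)$ and $\en(u,Y) \le 1$, the two lemmas give $\max_B |u| \le 1/k$ for every $k$. Thus $u$ vanishes on $B$, and hence on $Y$. We have shown that
\begin{equation}
\label{eq:trivial}
H(Y) = \{0\}.
\end{equation}

\section{The valence of the example}

For $w \in \mathbb{C}$, let $\nu(w)$ be the number of sheets of $Y$ whose closed strip contains $w$.

\begin{lemma}
\label{distribution}
For $t \ge 1$, the set $\{\nu > t\}$ has Euclidean area at most $\psi(t)$.
\end{lemma}

\begin{proof}
Let $2^i \le t < 2^{i+1}$. By (\ref{eq:count}), the number of sheets of index at most $i$, together with $Y_0$, does not exceed $1 + \sum_{j=1}^i 2^{j-1} = 2^i$. So if $\nu(w) > t$, then $w$ lies in a closed strip of index $j > i$. These strips cover an area of at most $\sum_{j > i} a_j = \psi(2^{i+1}) \le \psi(t)$.
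\end{proof}

\begin{lemma}
\label{infinite-valence}
If $\nu(x+iy) = \infty$, then $x \in A^*_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Suppose that $x \in [0,1]$ lies outside $A_k^*$ for all $k \ge k_0$. By the {\em section} of a sheet, we mean the set of $y$ for which $x+iy$ belongs to its closed strip. Each step adds finitely many sheets, so it suffices to show that sheets added at two different steps $\ge k_0$ have disjoint sections.

Let $k \ge k_0$. At step $k$, we have $\theta(x) = 1$, so the new sections have the form
$$
b(x) + [t_j, t_j + \delta_j] \qquad \text{or} \qquad b(x) - [t_j, t_j + \delta_j],
$$
where $b$ is respectively a top or a bottom side of $Y_{k-1}$. By (\ref{eq:separation}) and (\ref{eq:tau}), distinct values $b(x)$ are more than $2\tau_k$ apart. Therefore, two new sections are either equal or disjoint, and none of them contains any of the values $b(x)$. If $[c^-,c^+]$ is one of the new sections, it follows that the statement below holds for $l = k$:

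\medskip
$(*)$ {\em If $b$ is a side of $Y_l$ and $b(x) \in [c^-,c^+]$, then either $b$ is a top side and $b(x) = c^+$, or $b$ is a bottom side and $b(x) = c^-$.}
\medskip

Assume $(*)$ for some $l \ge k$, and consider a sheet attached to a side $b$ at step $l+1$. If $b(x) \in [c^-,c^+]$, then by $(*)$ its section lies strictly above $c^+$ or strictly below $c^-$. If $b(x) \notin [c^-,c^+]$, then $b(x)$ is more than $2\tau_{l+1}$ away from both $c^-$ and $c^+$, while the section is within $\tau_{l+1}$ of $b(x)$. In either case, the section misses $[c^-,c^+]$. In particular, $(*)$ holds for $l+1$. By induction, all later sections miss $[c^-,c^+]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example-thm}]
The surface $Y$ is simply connected and carries the bounded non-constant holomorphic function $\Pi$. Hence there is a conformal map $\varphi$ from the upper half-plane $\mathbb{H}$ onto $Y$.

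Near an interior point of an end, $Y$ is a half-disk whose diameter lies on the ideal boundary. By the reflection principle, $\varphi^{-1}$ extends across each open end as a local conformal map. Since $\varphi^{-1}$ is injective on $Y$, it takes the open ends injectively onto pairwise disjoint open arcs of $\mathbb{R} \cup \{\infty\}$. We normalize $\varphi$ so that one of these arcs contains $\infty$, and let $E \subset \mathbb{R}$ be the complement of their union. The function
$$
F = \exp ( i \pi \cdot \Pi \circ \varphi )
$$
maps $\mathbb{H}$ into $\mathbb{H}$ and is real on the arcs. By reflection, it extends to a bounded, locally univalent holomorphic function on $\sph \setminus E$.

\paragraph{The set $E$ is NED.} Let $g$ be holomorphic on $\sph \setminus E$ with finite Dirichlet integral, and put $g^*(z) = \overline{g(\overline z)}$. The functions $g_1 = (g+g^*)/2$ and $g_2 = (g - g^*)/(2i)$ are real on the arcs, so $\operatorname{Im} g_1 \circ \varphi^{-1}$ and $\operatorname{Im} g_2 \circ \varphi^{-1}$ belong to $H(Y)$. By (\ref{eq:trivial}), $g_1$ and $g_2$ are constant, and hence so is $g = g_1 + i g_2$. By (N2), $E$ is NED.

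\paragraph{Distribution of the valence.} The map $w \mapsto \zeta = e^{i\pi w}$ takes $\{0 \le x \le 1\}$ bijectively onto $\overline{\mathbb{H}} \setminus \{0\}$. The $F$-preimages of $\zeta$ correspond to the points over $w$ in $Y$ or in its open ends. If we regard each gate as part of the younger of its two sheets, every sheet contains at most one such point. Thus
$$
n_F(\zeta) = n_F(\overline \zeta) \le \nu(w).
$$
The spherical derivative of $e^{i\pi w}$ is at most $\pi$, so Lemma \ref{distribution} gives
$$
\area(\{n_F > t\}) \le 2\pi^2 \psi(t) \le 20 \psi(t),
$$
as required.

\paragraph{Values of infinite valence.} Let $m_k, M_k, r_k$ be the parameters of step $k$, and put
$$
Z_k = \bigl \{ x + iy : x \in A_k^*, \ |y - b(x)| \le r_k \text{ for some side $b$ of } Y_{k-1} \bigr \}.
$$
By (\ref{eq:tau}), all strips added at steps $l \ge k$ lie within vertical distance $\sum_{l \ge k} \tau_l \le r_k$ of the sides of $Y_{k-1}$. Together with Lemma \ref{infinite-valence}, this shows that a point with $\nu(w) = \infty$ belongs to infinitely many $Z_k$.

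The set $A_k^*$ is a union of at most $5M_k$ intervals of length at most $3r_k$, and the sides have slope at most $1$. The image of $Z_k$ under $e^{i\pi w}$ and its mirror image can therefore be covered by $C m_k M_k$ sets of diameter at most $r_k$, with $C$ independent of $k$. By (\ref{eq:parameters}), $r_k \to 0$ and $\sum_k m_k M_k h(r_k) < \infty$. Hence $\mathcal H^h(\{n_F = \infty\}) = 0$.
\end{proof}

\section{Quasiregular maps}

\begin{proof}[Proof of Theorem \ref{qr-thm}]
A compact NED set in $\mathbb{R}^d$ has measure zero and is removable for $W^{1,d}$ \cite{VG}. In particular, $\Omega \setminus E$ is connected. We may assume that $f$ is not constant, so that it is discrete, open and sense-preserving \cite[Chapter I]{R}. We define $n_U$ by counting preimages with their local index, and we only use admissible sets $U \supset E$. The functions $n_U$ are lower semicontinuous, and Lemma \ref{shrinking} holds with degree theory in place of the argument principle.

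Let $D$ be a ball in a smooth, positively oriented, bi-Lipschitz chart $(y_1, \dots, y_d)$ of $N$, with $D \cap f(\partial U) = \emptyset$, and let $V = D \cap f(U \setminus E)$. If $\xi \in W^{1,d}_{\loc}(V)$, then $\xi \circ f$ is in $W^{1,d}_{\loc}$ and obeys the chain rule \cite[Chapter 14]{HKM}. By the distortion inequality and change of variables,
$$
\int_{U \cap f^{-1}(D)} |\nabla (\xi \circ f)|^d \lesssim \int_V |\nabla \xi|^d \, n_U.
$$
The first assertion of Lemma \ref{jacobian} thus holds with exponent $d$ in place of $2$. Since
$$
d\xi \wedge d(y_2 \xi) \wedge \dots \wedge d(y_d \xi) = \xi^{d-1} \, d\xi \wedge dy_2 \wedge \dots \wedge dy_d,
$$
and similarly for the other coordinates, the identity (\ref{eq:jacobian}) becomes
$$
\int_V n_U \, \nabla (\xi^d) = 0.
$$
The proofs of Lemmas \ref{integrable-case} and \ref{finite-case} now apply with $W^{1,d}$, $d$-capacity, $\chi^d \phi^d$ and $(\one_Q \phi^d + \varepsilon)^{1/d}$ in place of $W^{1,2}$, logarithmic capacity, $\chi^2\phi^2$ and $(\one_Q \phi^2 + \varepsilon)^{1/2}$. Neither proof uses that $E$ is totally disconnected.

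Fix an admissible set $U \supset E$. As in the proof of Theorem \ref{main-thm}, Lemma \ref{integrable-case} shows that $n_U$ is finite outside a set of $d$-capacity zero. Given any $y \in N$, choose a small $s$ with $y \notin f(\partial U_s)$. By Lemma \ref{finite-case}, $n_{U_s}$ is bounded near $y$, and by Lemma \ref{shrinking}, so is $n_U$. As $N$ is compact, $n_U$ is bounded, whence
$$
\int_{U \setminus E} \|Df\|^d \lesssim \int_N n_U < \infty.
$$
By Ikonen's theorem \cite[Theorem 1.10]{Ik}, a closed set which is removable for $W^{1,d}$ is removable for quasiregular maps that have finite energy on precompact open subsets of $\Omega$, provided that the target has sectional curvature bounded above and injectivity radius bounded below. This applies to the closed manifold $N$ and gives the desired extension.
\end{proof}

\end{document}
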